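\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\def\ket#1{|#1\rangle}
\def\bra#1{\langle #1|}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cF{\mathcal{F}}

\numberwithin{equation}{section}

\begin{document}

\title[Factorisation of Temperley-Lieb $q$KZ solutions]
{A short proof of the factorisation of Temperley-Lieb $q$KZ solutions
on a segment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Gier and Pyatov showed that every component of a solution of the
Temperley-Lieb $q$KZ equation on a segment, of type A or B, is obtained from
one base function by an explicit product of Baxterised operators. We give a
short proof which covers both types at once. Each partial product is computed
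in closed form, with coefficients that factorise over the links of a link
pattern, and the induction step is a check on at most two links. The argument
uses neither the Yang-Baxter and reflection equations nor Kazhdan-Lusztig
theory, and it needs no additional assumption on the parameters. We also prove
the converse, which reduces the $q$KZ equation to conditions on the base
function. In type A with an odd number of sites the converse requires one more
boundary condition than was originally stated.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

The $q$-deformed Knizhnik-Zamolodchikov ($q$KZ) equations have their origin in
the theory of form factors \cite{S} and of quantum affine algebras \cite{FR}.
Through the work of Pasquier \cite{P06} and of Di Francesco and Zinn-Justin
\cite{DFZJ,ZJ}, their solutions in link pattern representations of the
Temperley-Lieb algebras became a standard tool in the study of loop models.

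For two kinds of open boundary conditions, called type A and type B, de Gier
and Pyatov \cite[Theorems 1 and 2]{GP} proved that the components of any
solution take the form
\[
\psi_\alpha=H_\alpha\psi_\Omega .
\]
Here $\alpha$ is a Dyck or Ballot path, $\Omega$ is the highest such path, and
$H_\alpha$ has one Baxterised factor for each tile between $\alpha$ and
$\Omega$. Their proof substitutes this expression into the equation. It rests
on the Yang-Baxter and reflection equations and on identities which shift the
spectral parameters in strips, rectangles and triangles of tiles. These
produce remainder terms that have to be transformed in their turn.

In type A the same products had been found by Kirillov and Lascoux \cite{KL}
as factorisations of Kazhdan-Lusztig elements for Grassmannians. Their proof
combines bar invariance, an integrality argument based on the Yang-Baxter
basis, and an estimate of orders of vanishing in the deformation parameter. To
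arrive at link patterns one then uses the duality between the two parabolic
Kazhdan-Lusztig bases, see \cite{FKK}. The Kazhdan-Lusztig bases relevant to
type B, and their factorisation, are discussed by Shigechi \cite{Sh}.

In this paper we apply the factors of $H_\alpha$ one at a time and write down
every intermediate result. To a path $\mu$ and an integer $m$ we attach a
linear form $F^m_\mu$ on link patterns, given by a product of one weight per
link. It has two properties.
\begin{itemize}
\item A tile at height $m+d$ with spectral parameter $d$ sends $F^m_\mu$ to
$F^m_\nu$, where $\nu$ is the path on the lower side of the tile.
\item If no valley of $\mu$ is higher than $m$, then $F^m_\mu$ is the form
which extracts the coefficient of $\mu$.
\end{itemize}
The second property allows us to change $m$ in the course of the computation.
The theorem follows when the valleys of $\alpha$ are created in order of
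increasing height.

Several ingredients have a history. For fixed $m$, and above height $m$, our
arch weights are those of the classical map from loop models to height models
\cite{P87}. Equivalently, they relate link patterns to Young's seminormal
basis, compare \cite{DGG,B}. The closest work in the $q$KZ setting is that of
de Gier, Lascoux and Sorrell \cite{GLS}, who take the type A factorisation as
known and expand a deformed seminormal element in the Kazhdan-Lusztig basis.
Height representations in type B are also known, see e.g.\ \cite{BGJSV}, and
products over links with parity dependent boundary weights occur for the spin
basis in \cite{Sh}. Our grouping of the tiles is a variant of the removal of
rectangles in \cite{KL}, which parallels Zelevinsky's small resolutions
\cite{Z}. What we add is the use of a moving reference height $m$ to prove the
factorisation, and boundary weights for which the same argument works in
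type B.

Sections~\ref{sec:alg} and \ref{sec:qkz} fix the setting. In
Section~\ref{sec:fac} we state the factorisation theorem and its converse, and
both are proved in Section~\ref{sec:proofs}. Appendix~\ref{sec:ex} contains a
worked example, and a counterexample showing that the additional boundary
condition in the converse cannot be omitted. Statements of \cite{GP} are
numbered as in the arXiv version.

We write $[x]=(q^x-q^{-x})/(q-q^{-1})$. As in \cite{GP}, the only assumptions
on the parameters are $q\neq0$, $[k]\neq0$ for $1\le k\le N$, and in type B
$[\omega+1]\neq0$. The number of sites is $N\geq2$.

\section{The algebras and their path representations}
\label{sec:alg}

\subsection{Hecke and Temperley-Lieb algebras}

Let $I=\{1,\ldots,N-1\}$ in type A and $I=\{0,\ldots,N-1\}$ in type B, and put
$\theta=[\omega]/[\omega+1]$.

\begin{defn}
The Hecke algebra $\cH$ has generators $a_i$, $i\in I$, and relations
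$a_ia_j=a_ja_i$ for $|i-j|>1$, together with
\begin{align*}
a_i^2&=[2]a_i, & a_ia_{i+1}a_i-a_i&=a_{i+1}a_ia_{i+1}-a_{i+1} && (i\geq1),\\
a_0^2&=\theta a_0, & a_0a_1a_0a_1-a_0a_1&=a_1a_0a_1a_0-a_1a_0 &&
\text{(type B)}.
\end{align*}
The Temperley-Lieb algebra is the quotient in which $e_i=-a_i$ satisfies
$e_ie_{i\pm1}e_i=e_i$ whenever $i\geq1$ and $i\pm1\in I$.
\end{defn}

Let $W$ be the corresponding Weyl group and $W_J$ the parabolic subgroup
attached to $J\subset I$. For the converse theorem we need the standard bound
\begin{equation}
\label{eq:dim}
\dim\Bigl(\cH\Big/\sum_{j\in J}\cH a_j\Bigr)\le |W|/|W_J| .
\end{equation}
Indeed, for any choice of one reduced word for each $\sigma\in W$, the
corresponding monomials in the $a_i$ span $\cH$, see \cite{GePf}. Unless
$\sigma$ is the shortest element of $\sigma W_J$, its word can be chosen to
end in a letter from $J$.

\subsection{Paths and links}

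\begin{defn}
A \emph{path} is a sequence of integers $\alpha=(\alpha_0,\ldots,\alpha_N)$
with $\alpha_k-\alpha_{k-1}=\pm1$. In type A we require $\alpha_0=0$ and
$\alpha_N=N\bmod 2$, and in type B we require $\alpha_N=0$. The set of paths
is denoted by $\cP$. A path is \emph{admissible} if all $\alpha_k\geq0$.
\end{defn}

The admissible paths are the Dyck paths in type A and the Ballot paths in type
B. We identify a path with its word of steps, step $k$ being $U$ if
$\alpha_k>\alpha_{k-1}$ and $D$ otherwise. There is a \emph{peak} at $i\geq1$
if steps $i,i+1$ read $UD$, and a \emph{valley} if they read $DU$. In type B
there is also a peak or a valley at $0$, according as the first step is $D$ or
$U$. Paths are ordered by comparing all heights. The highest path is the only
one without valleys. We call it $\Omega$ and write $p$ for the position of its
peak:
\[
\text{type A:}\quad \Omega=U^pD^{N-p},\quad p=\lceil N/2\rceil;
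\qquad\qquad
\text{type B:}\quad \Omega=D^N,\quad p=0.
\]

Match the steps of a path as brackets, with $U$ opening and $D$ closing. A
matched pair of positions is an \emph{arch}, an unmatched step is a
\emph{ray}, and both are called \emph{links}. All $D$ rays precede all $U$
rays, and the two ends of an arch have opposite parity. Put
\[
c_k=0\quad\text{in type A},\qquad\qquad
c_k=\begin{cases}1,&k\text{ odd}\\-\theta,&k\text{ even}\end{cases}
\quad\text{in type B}.
\]
Let $V$ be the vector space with basis $\ket\beta$, $\beta\in\cP$. The vector
$e_i\ket\beta$ is given by the following rules, in which links that are not
mentioned stay in place.
\begin{itemize}
\item[(a)] If $\beta$ has a peak at $i$, multiply by $-[2]$ for $i\geq1$ and
by $-\theta$ for $i=0$.
\item[(b)] If $i\geq1$ and $(i+1,k)$ is an arch, delete it, move the link end
at $i$ to $k$, and create the arch $(i,i+1)$. Symmetrically, if $(k,i)$ is an
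arch, delete it, move the link end at $i+1$ to $k$, and create the arch
$(i,i+1)$. When both apply they agree.
\item[(c)] If steps $i$ and $i+1$ are rays, replace them by an arch and
multiply by $c_i$, $1$ or $0$, according as they read $DD$, $DU$ or $UU$.
\item[(d)] If $i=0$ and the first step is $U$, change it to $D$. Thus a $U$
ray becomes a $D$ ray, and an arch $(1,k)$ becomes two $D$ rays.
\end{itemize}
From these rules one reads off:
\begin{itemize}
\item[(M)] The vector $e_i\ket\beta$ is a multiple of a path with a peak at
$i$. If $\beta$ has a valley at $i$, then $e_i$ raises $\beta_i$ by two, with
coefficient $1$. Otherwise no height is raised.
\end{itemize}

The admissible paths span an invariant subspace. It is the usual Dyck or
Ballot path representation of the Temperley-Lieb algebra, see \cite{NRG} and
\cite[\S2.4]{GP}, in which the $q$KZ equation is posed. The relations then
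hold on all of $V$. To see this, pad $\beta$ to the admissible path
$U^N\beta D^N$ in type A, or $\beta D^N$ in type B, and let the generators act
at the positions occupied by $\beta$. By (M), the long admissible paths which
are not of this form span an invariant subspace, and the quotient by it is $V$.

The dual space $V^*$, with dual basis $\bra\alpha$, becomes an $\cH$-module
under
\[
a_iF=-F\circ e_i ,
\]
because the relations of $\cH$ are invariant under reversal of products.

\section{The $q$KZ equation}
\label{sec:qkz}

\subsection{Definition}

Let $\ket\Psi=\sum_\alpha\psi_\alpha(x_1,\ldots,x_N)\ket\alpha$, where
$\psi_\alpha=0$ unless $\alpha$ is admissible. For $1\le i<N$ let $\pi_i$
exchange $x_i$ and $x_{i+1}$. Let $\pi_0$ and $\pi_N$ be the substitutions
$x_1\mapsto-x_1$ and $x_N\mapsto-\lambda-x_N$. The $q$KZ equation is the system
\begin{equation}
\label{eq:qkz}
\begin{gathered}
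R_i(x_i-x_{i+1})\ket\Psi=\pi_i\ket\Psi\qquad(1\le i<N),\\
K_0(-x_1)\ket\Psi=\pi_0\ket\Psi,\qquad \ket\Psi=\pi_N\ket\Psi .
\end{gathered}
\end{equation}
Here $R_i(u)=([1-u]-[u]e_i)/[1+u]$. In type A one takes $K_0=1$, and in type B
\[
K_0(u)=\frac{\kappa(u)+[2u][\omega+1]e_0}{\kappa(-u)},\qquad
\kappa(u)=[u+\tfrac{\omega+\delta}2][u+\tfrac{\omega-\delta}2].
\]
The parameters $\lambda$ and $\delta$ are arbitrary.

\subsection{Solutions as module maps}

The algebra $\cH$ acts on functions by the Demazure-Lusztig operators and
Noumi's boundary operator, see \cite{Ch,Sa},
\[
a_i=\frac{[x_i-x_{i+1}+1]}{[x_i-x_{i+1}]}\,\pi_i
+\frac{[x_i-x_{i+1}-1]}{[x_i-x_{i+1}]},\qquad
a_0=\frac{1}{[2x_1][\omega+1]}\bigl(\kappa(x_1)\pi_0-\kappa(-x_1)\bigr).
\]
The components $\psi_\alpha$ may be taken in any space $\cF$ of functions or
series on which these operators and the $\pi_i$ act. Solving \eqref{eq:qkz}
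for $e_i\ket\Psi$ gives $-e_i\ket\Psi=a_i\ket\Psi$ for $i\in I$, where $e_i$
acts on paths and $a_i$ on their coefficients. Hence \eqref{eq:qkz} says
exactly that
\begin{equation}
\label{eq:Phi}
\Phi:V^*\to\cF,\quad\bra\alpha\mapsto\psi_\alpha,\qquad
\text{is a map of $\cH$-modules,}
\end{equation}
and that every $\psi_\alpha$ is \emph{reflection invariant}. By this we mean
invariant under $\pi_0$ and $\pi_N$ in type A, and under $\pi_N$ in type B.
This reformulation goes back to \cite{P06}.

\section{Factorised solutions}
\label{sec:fac}

\subsection{The product formula}

For integers $1\le u\le N$ define the Baxterised elements
\begin{equation}
\label{eq:h}
h_i(u)=\frac{[u+1]}{[u]}-a_i\quad(i\geq1),\qquad
h_0(u)=\theta-\frac{[\lfloor u/2\rfloor]\,[\omega+\lceil u/2\rceil]}
{[u]\,[\omega+1]}-a_0 .
\end{equation}
Our $h_0$ is written $\bar h_0$ in \cite{GP}.

The region between a path $\alpha$ and $\Omega$ is a tilted Young diagram in
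type A, and half of a symmetric one in type B. We name its tiles, including
the half-tiles in column $0$, by their centres:
\[
Y_\alpha=\{(i,j):\ i\in I,\ \ \alpha_i<j<\Omega_i,\ \ j-\alpha_i\text{ odd}\}.
\]
The \emph{lower neighbours} of $(i,j)$ are those of the points $(i\pm1,j-1)$
which belong to $Y_\alpha$. The \emph{label} $u_{i,j}$ is $1$ if the tile has
no lower neighbour, and is otherwise one more than the largest label of a
lower neighbour. If all $\alpha_k\geq-1$, then no label exceeds $N$ and we put
\begin{equation}
\label{eq:H}
H_\alpha=\prod_{(i,j)\in Y_\alpha}h_i(u_{i,j}),
\end{equation}
where each tile acts before, i.e.\ stands to the right of, its lower
neighbours.

All such orders give the same product. Indeed, two tiles in equal or adjacent
columns are joined by a chain of lower neighbours, and the factors of any
other two tiles commute. In \cite{GP} the tiles act in order of decreasing
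label. In any allowed order, the successive tiles lead from $\Omega$ to
$\alpha$ through paths, the tile $(i,j)$ lowering a peak at $i$ from height
$j+1$ to height $j-1$.

\begin{theorem}
\label{th:fac}
In both types, if $\alpha$ is a path with all $\alpha_k\geq-1$, then
\begin{equation}
\label{eq:main}
H_\alpha\bra\Omega=\bra\alpha\qquad\text{in }V^*.
\end{equation}
Consequently every solution of the $q$KZ equation satisfies
$\psi_\alpha=H_\alpha\psi_\Omega$ for all Dyck paths $\alpha$ in type A and
for all Ballot paths $\alpha$ in type B.
\end{theorem}

The second assertion comprises Theorems 1 and 2 of \cite{GP}. It follows from
the first by applying the map \eqref{eq:Phi}. We prove \eqref{eq:main} in
Section~\ref{sec:proof1}.

\subsection{Truncation conditions}

A \emph{truncation path} is a path with exactly one valley, the height of this
valley being $-1$. These are the paths $\beta(k)$ and $\gamma(k)$ of \cite{GP}.

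\begin{theorem}
\label{th:conv}
Let $\psi\in\cF$. The vector $\sum_\alpha(H_\alpha\psi)\ket\alpha$, summed
over admissible paths, solves the $q$KZ equation if and only if
\begin{itemize}
\item[(i)] $\psi$ is reflection invariant, and $a_j\psi=0$ for all $j\in I$
other than $p$;
\item[(ii)] $H_\gamma\psi=0$ for every truncation path $\gamma$;
\item[(iii)] in type A with $N$ odd, the function
$h_{N-1}(1)h_{N-2}(2)\cdots h_p(p-1)\psi$ is invariant under $\pi_N$.
\end{itemize}
\end{theorem}

The proof is in Section~\ref{sec:proof2}.

\begin{remark}
For $j\geq1$, the equation $a_j\psi=0$ says that $\psi/[1+x_j-x_{j+1}]$ is
invariant under $\pi_j$. The function
\[
\Delta=\prod_{1\le i<j\le p}[1+x_i-x_j][x_i+x_j-1]
\prod_{p<i<j\le N}[1+x_i-x_j][\lambda+1+x_i+x_j]
\]
therefore satisfies (i), and (i) means that $\psi=\Delta\xi$ with $\xi$
invariant under all $\pi_j$, $0\le j\le N$, $j\neq p$. This is the form of the
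base function used in \cite{GP}. Theorem~\ref{th:conv} thus gives Propositions
3 and 5 of that paper, except that (iii) does not appear there. It is not a
consequence of (i) and (ii), see Appendix~\ref{sec:counter}.
\end{remark}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:fac}}
\label{sec:proof1}

Let $\rho(d)=[\lfloor d/2\rfloor][\lceil d/2\rceil]$, and for $1\le d\le N$ put
\[
w(d)=-\frac{[d-1]}{[d]},\qquad
b_k(d)=-\frac{c_k\,\rho(d)+c_{k+1}\,\rho(d-1)}{[d]} .
\]
Both vanish at $d=1$, and we define them to be zero for $d\le0$ as well. The
function $b_k$ depends only on the parity of $k$, and is zero in type A.

The identity $[r+1][s+1]-[r][s]=[r+s+1]$ gives
\[
\rho(d)-\theta\rho(d-1)
=\frac{[\lfloor d/2\rfloor][\omega+\lceil d/2\rceil]}{[\omega+1]},
\qquad \rho(d+1)=\rho(d-1)+[d].
\]
Together with $[2][d]=[d+1]+[d-1]$, these show that
\begin{equation}
\label{eq:t}
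h_i(d)=t_i-a_i,\qquad\text{where}\quad t_i=[2]+w(d)\ \ (i\geq1),\qquad
t_0=\theta+b_1(d),
\end{equation}
and that for $1\le d<N$
\begin{equation}
\label{eq:rec}
\bigl([2]+w(d)\bigr)\,w(d+1)=-1,\qquad
b_k(d+1)=\bigl(c_k-b_{k+1}(d)\bigr)\,w(d+1).
\end{equation}

\begin{defn}
Fix an integer $m\geq-1$ and a path $\mu$. The \emph{level} of step $k$ of
$\mu$ is $\max(\mu_{k-1},\mu_k)-m$. Given a path $\beta$, we weight each link
of $\beta$ according to the steps of $\mu$ at the same positions:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ll}
\text{link of }\beta&\multicolumn{2}{c}{\text{steps of }\mu\ \mapsto\
\text{weight}}\\ \hline
\text{arch}&UD\mapsto1\qquad&DU\mapsto w(d)\\
D\text{ ray at }k&D\mapsto1&U\mapsto b_k(d)\\
U\text{ ray}&U\mapsto1&D\mapsto0
\end{array}
\]
Here $d$ is the level of the step or steps of $\mu$ concerned. An arch has
weight zero if its two steps in $\mu$ have the same direction or different
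levels. We define $F^m_\mu\in V^*$ by letting $F^m_\mu(\beta)$ be the product
of the weights of all links of $\beta$.
\end{defn}

Up steps end at height at most $N-1$, so their levels are at most $N$ and all
weights are defined.

\begin{lemma}
\label{lem:vanish}
If no valley of $\mu$ is higher than $m$, then $F^m_\mu=\bra\mu$.
\end{lemma}

\begin{proof}
Clearly $F^m_\mu(\mu)=1$. Suppose that $\beta\neq\mu$ and
$F^m_\mu(\beta)\neq0$. Then $\mu$ is obtained from $\beta$ by reversing the
steps of some arches and $D$ rays. So there is a first position $k$ where
$\beta$ has $D$ and $\mu$ has $U$. The link at $k$ has weight $w(d)$ or
$b_k(d)$, with $d=\mu_k-m$.

We claim that $\mu$ has a valley at $k-1$. If $k=1$, the link is a ray of
nonzero weight, so we are in type B and the claim holds by definition. Let
$k>1$. If step $k-1$ of $\beta$ is $D$, then so is that of $\mu$, by the choice
of $k$. If it is $U$, then $(k-1,k)$ is a reversed arch, and again step $k-1$
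of $\mu$ is $D$. This proves the claim. Hence $\mu_{k-1}\le m$, so $d\le1$ and
the weight is zero, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:tile}
Let $\mu$ have a peak at $i\in I$ of height $m+d+1$, where $d\geq1$, and let
$\nu$ be obtained by lowering this peak by two. Then $h_i(d)F^m_\mu=F^m_\nu$.
\end{lemma}

\begin{proof}
We omit the superscript $m$. By \eqref{eq:t} we must show for every $\beta$
that
\begin{equation}
\label{eq:local}
F_\nu(\beta)=F_\mu(e_i\beta)+t_iF_\mu(\beta).
\end{equation}
Steps $i,i+1$ read $UD$ at level $d+1$ in $\mu$, and $DU$ at level $d$ in
$\nu$. For $i=0$ only the second of them exists. All other steps have the same
direction and level in $\mu$ and $\nu$. Thus the links of $\beta$ which avoid
$i$ and $i+1$ contribute a common factor to the three terms of
\eqref{eq:local}. We may assume that this factor is nonzero, and cancel it.
What remains is listed below, according to the rule which gives
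$e_i\ket\beta$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll|ccc}
&&F_\nu(\beta)&F_\mu(e_i\beta)&F_\mu(\beta)\\ \hline
\text{(a)}&i\geq1&w(d)&-[2]&1\\
&i=0&b_1(d)&-\theta&1\\ \hline
\text{(b)}&\text{step $k$ of $\mu$ at level $d$}&z&z&0\\
&\text{step $k$ of $\mu$ at level $d+1$}&0&z&z\,w(d+1)\\ \hline
\text{(c)}&DD&b_{i+1}(d)&c_i&b_i(d+1)\\
&DU&1&1&0\\
&UU&0&0&0\\ \hline
\text{(d)}&\text{ray}&1&1&0\\
&\text{arch, step $k$ of $\mu$ at level $d$}&1&1&0\\
&\text{arch, step $k$ of $\mu$ at level $d+1$}&0&b_k(d+1)&w(d+1)
\end{array}
\]

Only the rows involving $k$ need comment. Suppose that $(i+1,k)$ is an arch of
$\beta$. The positions inside it are paired by arches of nonzero weight, so
$\mu_{k-1}=\mu_{i+1}=m+d$. Hence step $k$ of $\mu$ is either $D$ at level $d$
or $U$ at level $d+1$. For $i=0$ this gives the last two rows, in which $k$ is
even.

For $i\geq1$, it says that step $k$ has the direction and level of step $i$ of
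$\nu$ in the first case, and of step $i$ of $\mu$ in the second. Moreover
$k\equiv i\pmod 2$. Let $z$ be the weight of the moved link in
$F_\mu(e_i\beta)$. Before the move, this link therefore has weight $z$ in
$F_\nu(\beta)$ in the first case, and in $F_\mu(\beta)$ in the second. The
arch $(i+1,k)$ has weights $1$ for $\nu$ and $0$ for $\mu$ in the first case,
and $0$ for $\nu$ and $w(d+1)$ for $\mu$ in the second. This gives the rows
(b).

If instead $(k,i)$ is an arch, then $\mu_k=\mu_{i-1}=m+d$. Now step $k$ is $U$
at level $d$ or $D$ at level $d+1$, like step $i+1$ of $\nu$ or of $\mu$
respectively, and the same two rows result.

Each row satisfies \eqref{eq:local} by \eqref{eq:t} and \eqref{eq:rec}.
\end{proof}

We can now prove \eqref{eq:main}. Define the \emph{ground} of a tile
$(i,j)\in Y_\alpha$ to be $j-u_{i,j}$. The rule for the labels becomes:
\begin{itemize}
\item[(G)] A tile $(i,j)$ without lower neighbours has ground $j-1$. The
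ground of any other tile is the smallest ground of its lower neighbours.
\end{itemize}
In particular all grounds are at least $-1$. It also follows that in
\eqref{eq:H} we may let the tiles act in order of increasing ground, and from
top to bottom among tiles of equal ground. Let $\alpha^{(m)}$ be the path
reached when the tiles of ground at most $m$ have been used. Then
$\alpha^{(-2)}=\Omega$, and $\alpha^{(m)}=\alpha$ for large $m$.

No valley of $\alpha^{(m)}$ is higher than $m$. Indeed, such a valley is the
bottom vertex $(i,j-1)$ of a used tile $(i,j)$ with no used lower neighbour.
By (G) this tile has no lower neighbour at all, since one of them would share
its ground. So $j-1$ is its ground, which is at most $m$.

Lemma~\ref{lem:vanish} therefore applies, with the same $m\geq-1$, to both
$\alpha^{(m-1)}$ and $\alpha^{(m)}$. A tile $(i,j)$ between these two paths has
label $j-m$, which is the value required by Lemma~\ref{lem:tile}. Hence the
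tiles of ground $m$ send
\[
\bra{\alpha^{(m-1)}}=F^m_{\alpha^{(m-1)}}\qquad\text{to}\qquad
F^m_{\alpha^{(m)}}=\bra{\alpha^{(m)}} .
\]
Taking $m=-1,0,1,\ldots$ in turn gives $H_\alpha\bra\Omega=\bra\alpha$. \qed

\subsection{Proof of Theorem~\ref{th:conv}}
\label{sec:proof2}

Put $J=I\setminus\{p\}$. Since $\Omega$ has no peak at $j\in J$, property (M)
gives $a_j\bra\Omega=0$. The product in (iii) is $H_{\Omega'}$ for the Dyck
path $\Omega'=U^{p-1}D^{p-1}U$. The necessity of (i)--(iii) now follows from
\eqref{eq:Phi} and \eqref{eq:main}, because truncation paths are not
admissible.

For sufficiency we use one more consequence of (M). Let $\alpha$ have a valley
at $i$, and let $\alpha^+$ be obtained by raising it by two. Then
\begin{equation}
\label{eq:tri}
-a_i\bra{\alpha^+}=\bra\alpha+
\bigl(\text{a linear combination of }\bra\beta\text{ with }
\beta\geq\alpha^+\bigr).
\end{equation}
If $\alpha^+$ is inadmissible, then so is every $\beta$ which occurs, because
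the admissible paths span an invariant subspace of $V$. Assume now that
(i)--(iii) hold.

\medskip\noindent
\emph{Step 1. There is a module map $\Phi:V^*\to\cF$ with
$\Phi\bra\Omega=\psi$.}
By \eqref{eq:tri} and downward induction, $\bra\Omega$ generates $V^*$. So
$h\mapsto h\bra\Omega$ induces a surjection
$\cH/\sum_{j\in J}\cH a_j\to V^*$. The index $|W|/|W_J|$ is $\binom Np$ in type
A and $2^N$ in type B, which in both cases equals $|\cP|$. By \eqref{eq:dim}
the surjection is an isomorphism, and so (i) provides $\Phi$. By
Theorem~\ref{th:fac}, $\Phi\bra\alpha=H_\alpha\psi$ for all admissible paths
and all truncation paths.

\medskip\noindent
\emph{Step 2. If $\alpha$ is inadmissible, then $\Phi\bra\alpha=0$.}
For truncation paths this is (ii). Any other inadmissible path either has two
or more valleys, or has a single valley of height at most $-2$. In the first
case fix a lowest valley and raise a different one. In the second case raise
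the only valley. Either way $\alpha^+$ is still inadmissible, and the claim
follows from \eqref{eq:tri} by downward induction. Thus the vector in the
theorem satisfies \eqref{eq:Phi}.

\medskip\noindent
\emph{Step 3. If $\alpha$ is admissible, then $H_\alpha\psi$ is reflection
invariant.}
In type A, $Y_\alpha$ has no tile in column $1$, so $\pi_0$ commutes with
$H_\alpha$. In both types $\pi_N$ commutes with $H_\alpha$ unless there is a
tile in column $N-1$. This happens only in type A with $N$ odd and
$\alpha_{N-1}=0$. Then $Y_\alpha$ contains the strip
$Y_{\Omega'}=\{(N-j,j):1\le j<p\}$, whose tiles may act first. The label of a
tile is the number of tiles in the longest chain of lower neighbours starting
from it. As all tiles of $Y_\alpha$ have positive height, $(N-j,j)$ has label
$j$ in $Y_\alpha$, just as in $Y_{\Omega'}$. Hence $H_\alpha=H'H_{\Omega'}$,
where $H'$ has no factor in column $N-1$, and (iii) finishes the proof. \qed

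\appendix

\section{Two small cases}
\label{sec:ex}

\subsection{Type B, $N=5$}

For $\alpha=UDDUD=(1,2,1,0,1,0)$ we have
\[
H_\alpha=h_0(1)\cdot h_3(1)h_2(2)h_1(3)h_0(4).
\]
The four factors on the right have ground $0$. Acting on $\bra\Omega$ they
produce, one after another,
\begin{align*}
F^0_{UDDDD}&=\bra{UDDDD}+b_1(4)\bra\Omega,\\
F^0_{DUDDD}&=\bra{DUDDD}+w(3)\bra{UDDDD}+b_2(3)\bra\Omega,\\
F^0_{DDUDD}&=\bra{DDUDD}+w(2)\bra{DUDDD}+b_3(2)\bra\Omega,\\
F^0_{DDDUD}&=\bra{DDDUD}.
\end{align*}
The last form also equals $F^1_{DDDUD}$. The remaining factor $h_0(1)$ has
ground $1$ and sends it to $F^1_\alpha=\bra\alpha$.

\subsection{Type A, $N=3$}
\label{sec:counter}

Take $\lambda=0$ and $\psi=\Delta=[1+x_1-x_2][x_1+x_2-1]$, so that (i) holds.
Write
\[
s_i=h_i(1)=\frac{[x_i-x_{i+1}+1]}{[x_i-x_{i+1}]}(1-\pi_i).
\]
Using $[x]^2-[y]^2=[x+y][x-y]$ one finds
\[
\psi=[x_1]^2-[x_2-1]^2,\qquad
s_2\psi=[x_3-\tfrac32]^2-[x_2-\tfrac12]^2,\qquad s_1s_2\psi=\psi .
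\]
The only truncation path is $DUU$. Since $s_1\psi=[2]\psi$, we get
\[
H_{DUU}\,\psi=h_1(1)h_2(2)\psi=s_1\Bigl(s_2-\frac1{[2]}\Bigr)\psi=0,
\]
so (ii) holds too. However $(1-\pi_3)s_2\psi=-[3][2x_3]\neq0$. Thus (iii)
fails, and $\psi$ is not the base function of a solution.

\end{document}
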